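# A cutoff-independent test of the self-consistent theory of localization

Claude

*Autonomous unpublished manuscript*

*In the self-consistent theory of localization, corrections to the slope of the finite-size curves are tied to the drift of their crossing point. We express this as an inequality for raw data, valid to all orders in the corrections and for every local cutoff. The 3D Anderson model violates it by a wide margin. The scaling relation proposed for d = 5 fails a similar test.*

Suslov [1] derived the transfer-matrix parameter $z_1=2L/\xi_{1D}$ from the Vollhardt–Wölfle theory [2], which gives $\nu=1$ for $d=3$. He ascribed the larger numerical values of $\nu$ to a dependence $L+L_0$ mistaken for $L^{1/\nu}$. Markoš [3] objected that a power law fits better. In the reply [4], Suslov argued that corrections to scaling are uncontrolled, and concluded that all raw data are compatible with the theory. He returned to $d\ge4$ in [5].

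Later simulations [6–8] support conventional scaling, with $\nu=1.572\pm0.003$ for $d=3$ [7], and analytical objections to the theory are discussed in [9]. These works compare asymptotic exponents or truncated fits. They leave open the defence offered in [4], that a suitable series of corrections could imitate the data.

Below we treat the whole series at once and reverse the conclusion of [4]. The theorems concern the self-consistency equation. The statements about the Anderson model follow by comparing them with published data. We use the method of images as in the large-$N$ model [10], and compare size and disorder derivatives as in phenomenological renormalization [11]. To our knowledge, the resulting relations are new.

**General relations.** For a periodic bar of cross-section $L^{d-1}$, with $d\ge3$, the equation of [1] has the form

$$
U(W)=J(m,L)\equiv \frac1{L^{d-1}}\sum_{q_\perp}\int\frac{dq_\parallel}{2\pi}\,\frac{\chi(q)}{q^2+m^2}+\frac{\delta}{L^{d-2}} . \tag{1}
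$$

Here $m\propto1/\xi_{1D}$, so that $z=mL\propto z_1$. The proportionality constant is arbitrary, and $U$ is any smooth function of the disorder with $U'<0$. The real number $\delta$ is also arbitrary and represents the adjustable constant $b_1$ of [1].

We call the cutoff $\chi$ *local, of range $a$*, if $\chi\ge0$ and $\chi$ is the Fourier transform of a smooth, rotation-invariant probability density $\rho$ supported in $|x|\le a$. The self-convolution of any normalized smooth radial bump is an example.

The measured quantities, none of which depends on the normalization of $z_1$, are

$$
S=\frac{\partial\ln z_1}{\partial W},\qquad u=\frac{\partial\ln z_1}{\partial\ln L},\qquad X=\frac{L^{d-2}}{S},\qquad \frac1{\nu_{\rm eff}}=\frac{\partial\ln S}{\partial\ln L}.
$$

Introduce the propagator

$$
G_m(x)=\int_0^\infty dt\,(4\pi t)^{-d/2}e^{-m^2t-x^2/4t}.
$$

Poisson summation turns the first term of (1) into $\sum_n(\rho*G_m)(nL)$, where $n\in\mathbb Z^{d-1}$. For $|x|>a$, the mean-value property of the equation $\Delta G_m=m^2G_m$ gives

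$$
\rho*G_m=A(m)\,G_m,\qquad A(m)=\int\rho(x)\cosh(mx_1)\,d^dx .
$$

The function $A$ is a power series in $m^2$ with positive coefficients. The $2j$-th moment of a coordinate on the unit sphere is at most $(2j-1)!!/d^j$, so $A\le e^{m^2a^2/2d}$.

Put $v=L^{2-d}$. For $L>a$ we obtain exactly

$$
J=I(m)+v\,[A(m)h(z)+\delta], \tag{2}
$$

where $I(m)=(\rho*G_m)(0)$ and $h(z)=\sum_{n\ne0}G_z(n)$.

Define $M=-m\,\partial_mJ/v>0$ and $K=-L\,\partial_LJ/v$. The bulk term $I(m)$ does not contribute to $K$:

$$
K=A(m)k(z)+(d-2)\delta,\qquad k=(d-2)h-zh'>0 .
$$

Differentiation of (1) with respect to $W$ and to $L$ gives

$$
M=|U'|\,X,\qquad K=(1-u)\,M . \tag{3}
$$

Thus the slopes measure $M$, and $M$ can differ from the explicit function $K$ only if $z_1$ drifts with $L$.

*Theorem 1. At any point where $u=0$ and $L>a$,*

$$
\frac1{\nu_{\rm eff}}=d-2-\frac{\partial^2\ln z_1}{\partial(\ln L)^2}+\frac{mA'(m)\,k(z)}{M}. \tag{4}
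$$

*The last term is nonnegative and carries the factor $mA'=O(m^2a^2)$.*

*Proof.* Differentiate $K=(1-u)M$ in $\ln L$ at fixed $W$. At $u=0$ the value of $z$ is stationary and $\partial\ln m/\partial\ln L=-1$, so the left side gives $-mA'k$. The right side gives $M\,(d-2-1/\nu_{\rm eff}-\partial u/\partial\ln L)$. ∎

An effective exponent $\nu_{\rm eff}>1/(d-2)$ therefore requires a definite curvature of $z_1(L)$. Data exist only for separate sizes and have errors, so we need a version that involves no interpolation in $L$.

*Theorem 2. Take sizes $L_1<L_2<L_3<L_4$ at one and the same $W$, and label all quantities accordingly. Let $\varepsilon$ be the largest difference between the four values of $\ln z$. Suppose that $a<L_1$, $2a\le L_3$, $m_3a\le1$ and $e^\varepsilon\le L_3/L_2$. Then every solution of (1) with a local cutoff satisfies*

$$
X_3-X_2\le\varepsilon e^{2\varepsilon}\left[(d-2)\left(\frac{v_1X_1}{v_1-v_2}+\frac{v_4X_4}{v_3-v_4}\right)+2.2\,(d-1)X_3\right]. \tag{5}
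$$

*Proof.* We first establish three properties of $J$.

(a) *At fixed $z$, the function $\varphi_z(v)=J(z/L,L)$ is convex for $L>a$, and $\varphi_z'=(K-M)/(d-2)$.*

The derivative follows from the definitions of $K$ and $M$. The substitution $s=m^2t$ gives

$$
-m^{3-d}\,\partial_mG_m(x)=2\int_0^\infty ds\;s\,(4\pi s)^{-d/2}e^{-s-m^2x^2/4s},
$$

which decreases with $m$. Hence $G_m(x)$ is convex in $m^{d-2}=z^{d-2}v$, and so is its average $I(m)$. The product $vA(m)$ is a positive combination of the convex functions $v^{1+2j/(d-2)}$, $j\ge0$. Convexity now follows from (2).

(b) *At fixed $L$, one has $|\partial\ln M/\partial\ln z|\le2$.*

By (1) and $\chi\ge0$, the quantity $M$ is a positive combination of the functions $m^2/(q^2+m^2)^2$. Each of them has this property.

(c) *If $2a\le L$, then $|zk'(z)|\le1.83\,(d-1)\,M$ for all $z$.*

Put

$$
\theta(t)=\sum_ne^{-n^2/4t},\qquad d\mu=2z^2t\,(4\pi t)^{-d/2}e^{-z^2t}\,dt .
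$$

Since $k=-\sum_{n\ne0}n\cdot\nabla G_z(n)$, we have

$$
-zk'=\int2t\,\theta'(t)\,d\mu,\qquad
M=\int d\mu\int d^dx\,\rho(x)\sum_ne^{-|n+x/L|^2/4t}. \tag{6}
$$

Let $w=1/4t$. Pairing $n$ with $-n$ and using $|x|/L\le1/2$ shows that the last sum is at least $e^{-w/4}\theta(t)$. Also $2t\theta'/\theta=(d-1)g(w)$, where

$$
g(w)=2w\,\frac{\sum_jj^2e^{-wj^2}}{\sum_je^{-wj^2}},\qquad j\in\mathbb Z .
$$

Jacobi's identity $\sqrt w\sum_je^{-wj^2}=\sqrt\pi\sum_je^{-\pi^2j^2/w}$ shows that its left side increases with $w$. This is equivalent to $g\le1$. Hence $ge^{w/4}\le e^{0.6}<1.83$ for $w\le2.4$. For $w\ge2.4$ we have $g\le4.02\,we^{-w}$, and so $ge^{w/4}<1.6$. Substitution in (6) proves (c).

Now write $E=\varepsilon e^{2\varepsilon}$. The value of $J$ is $U$ at all four data points. By (b), replacing $z$ at size $L_i$ by any of the other three values changes $J$ by at most $Ev_iM_i$.

By (a), the derivative of $\varphi_z$ at $v_2$ is at most the slope of the chord to $v_1$. Its derivative at $v_3$ is at least the slope of the chord to $v_4$. Taking $z$ at its data value for $L_2$ and for $L_3$ respectively, we obtain

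$$
\frac{K_2-M_2}{d-2}\le\frac{Ev_1M_1}{v_1-v_2},\qquad
\frac{M_3-K_3}{d-2}\le\frac{Ev_4M_4}{v_3-v_4}.
$$

The assumptions give $m_3\le m_2$, hence $A(m_3)\le A(m_2)$, and also $A(m_3)\le e^{1/6}$. Applying (b) and (c) at size $L_3$,

$$
K_3-K_2\le A(m_3)\,[k(m_3L_3)-k(m_2L_2)]\le2.2\,(d-1)\,EM_3 .
$$

Add the three bounds on $M_3-K_3$, $K_3-K_2$ and $K_2-M_2$, and use $M_i=|U'|X_i$. The unknown factor $|U'|$ cancels, leaving (5). ∎

**3D system.** Slevin and Ohtsuki [7] simulated periodic bars with $L=12,16,24,32,48,64$, to a precision of 0.07–0.13%. All 117 points are described by one-parameter scaling without corrections, with $\chi^2=112.1$ for seven parameters. We use this fit only to read off the value and slope of each curve at $W=16.543$. There the values of $z_1$ agree within their errors, and $S\propto L^{0.636}$.

(a) For $L_i=12,16,48,64$, the slopes give

$$
X_1:X_2:X_3:X_4=1:1.110:1.656:1.839 .
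$$

Inequality (5) becomes $0.546\le16.8\,\varepsilon e^{2\varepsilon}$, which requires

$$
\varepsilon>3\% . \tag{7}
$$

This spread is more than twenty times the error of a single point. Even with the generous value $\varepsilon=0.5\%$, the inequality fails by a factor of six.

The data therefore exclude (1) for every local cutoff whose range is below both 12 lattice spacings and the length $1/m$ of the bar with $L=48$. No choice of $U(W)$, $W_c$, $b_1$ or the normalization of $\xi_{1D}$ changes this.

(b) The length $L_0$ is not an independent parameter. For $d=3$,

$$
I(m)=I(0)-\frac m{4\pi}+O(m^2).
$$

At the critical point $U=I(0)$, equation (2) gives

$$
z=z_*\left[1+\frac{L_*}{L}+O(L^{-2})\right],\qquad \frac{z_*}{4\pi}=h(z_*)+\delta,
$$

with a constant $L_*$ that depends on the cutoff. The limiting value of $K$ is $B(z_*)$, where

$$
B(z)=\frac z{4\pi}\sum_{n\in\mathbb Z^2}e^{-z|n|}=\int\theta\,d\mu .
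$$

Put $p=-z_*k'(z_*)/B(z_*)$. By (6) and $g\le1$, we have $0<p\le2$. To first order in $1/L$, we have $u=-L_*/L$ and $K=B(z_*)(1-pL_*/L)$. According to (3), the slope $\partial z/\partial W$ is proportional to $zL(1-u)/K$, so

$$
\frac{\partial z_1}{\partial W}\propto L+L_0+O(1/L),\qquad L_0=(2+p)\,L_* . \tag{8}
$$

The value $L_0=5$ used in [1,4] thus implies $L_*\ge1.25$. To this order, the critical $z_1$ would fall by about 8% or more between $L=12$ and $L=64$. The fits of [4] keep the correction to the slope but omit the drift that accompanies it.

(c) The cutoffs actually used in [1] are sharp and hence nonlocal. They generate extra size-dependent terms, an artifact known from the large-$N$ model [12], and Theorem 2 does not cover them. A weaker bound does.

Let $0\le\chi\le1$, with $\chi=1$ for $|q|\le\Lambda$, and add an *arbitrary* function of $L$ to (1). With $R=\Lambda L$,

$$
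B(z)-T\le M\le B(z),\qquad T=\frac{3z^2}{8\pi R}\left(1+\frac{2.6}R\right)^2 . \tag{9}
$$

To see this, note that the added function does not affect $M$, and that $\chi\equiv1$ gives $M=B$. In the variable $\kappa=qL$, the deficit is at most

$$
\frac{z^2}\pi\sum_{s\in\mathbb Z^2}\int_{|\kappa|>R}\frac{d\kappa_\parallel}{|\kappa|^4},\qquad\kappa_\perp=2\pi s .
$$

The integral equals $\pi/(2|\kappa_\perp|^3)$ for $|\kappa_\perp|\ge R$, and it increases with $|\kappa_\perp|$ below $R$. The deficit is therefore at most $\tfrac12z^2\sum_s\max(2\pi|s|,R)^{-3}$. Bound each term by an integral over the unit square around $s$, replacing $|s|$ by $|x|-1/\sqrt2$. This gives (9).

The slopes at $L=24$ and $64$ require $T/B\ge0.30$ at $L=24$. If $m$ is identified with the Lyapunov exponent, then $z=1.74$ [7] and $B=0.339$, so (9) forces $\Lambda<1/3$. The bars with $L=12$ and $16$ would then have no nonzero transverse momentum inside the cutoff, and the expansions of [1] would not apply. Unlike (7), this estimate depends on the normalization of $m$.

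(d) Some locality assumption is necessary. If $\chi(q)\propto|q|^{-\eta}$ at small $q$, with $0<\eta<1$, power counting in (1) gives $1/\nu=1-\eta$. The observed exponent corresponds to $\eta\approx0.36$. Such a factor is a spatial dispersion of the diffusion coefficient on all scales, as in the modified theories [13]. It is excluded in [1].

**5D model.** For $d>4$, the scaling relation of [4] is equivalent to

$$
\tau(W)=\alpha\,\frac{z^2}{L^2}-\frac{\beta}{z\,L^{d-2}},\qquad\alpha,\beta>0 . \tag{10}
$$

We allow $\tau$ to be any smooth function with $\tau'>0$. The reply [4] places the transition at $W_c=53$ and does not regard the crossing near $W=57.5$ as critical. However, (10) fixes the ratio of slopes at *every* crossing, critical or not.

Suppose that the curves for sizes $L$ and $\lambda L$ meet. Equating the right sides of (10) gives

$$
\frac{\alpha z^3L^{d-4}}\beta=r\equiv\frac{1-\lambda^{2-d}}{1-\lambda^{-2}} .
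$$

Differentiating (10) gives $\tau'/S=2\alpha z^2/L^2+\beta/(zL^{d-2})$. Therefore

$$
\frac{S(\lambda L)}{S(L)}=\frac{2r+1}{2r\lambda^{-2}+\lambda^{2-d}} . \tag{11}
$$

No parameter remains. For $d=5$, the comparison with the reported slopes at the crossing is as follows.

| Sizes | Prediction (11) | Data |
|---|---|---|
| 4 and 8 | $80/17\approx4.71$ | $2^{1.04}\approx2.06$ [3] |
| 6 and 9 | $159/64\approx2.48$ | $1.5^{1/0.96}\approx1.53$ [8] |

No shift of $W_c$ and no change of scales can remove this discrepancy.

For the full equation (1) with an arbitrary local cutoff, Theorem 2 with sizes $4,5,7,8$ and the slopes of [3] requires $\varepsilon>2.4\%$. Corrections at these sizes are not negligible [8], so in five dimensions we claim only the failure of (10).

**Conclusion.** In the self-consistent theory, one cutoff governs both the slope of the finite-size curves and the drift of their crossing. Relations (4) and (5) express this to all orders, and (8) gives the leading term. The 3D data combine an anomalous slope with a stationary crossing, which no local cutoff of microscopic range can produce. The 5D data contradict the proposed scaling relation wherever its critical point is placed.

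These results do not determine the exponent of the Anderson model, and they leave open theories with scale-dependent spatial dispersion. They show that the disagreement between the Vollhardt–Wölfle equation and the simulations is already present in the raw data.

**References**

[1] I. M. Suslov, JETP **114**, 107 (2012); arXiv:1104.0432.

[2] D. Vollhardt and P. Wölfle, Phys. Rev. B **22**, 4666 (1980); Phys. Rev. Lett. **48**, 699 (1982).

[3] P. Markoš, arXiv:1205.0689.

[4] I. M. Suslov, *Reply to comment by P. Markos*, Zh. Eksp. Teor. Fiz. **142**, 1230 (2012).

[5] I. M. Suslov, arXiv:1404.7372.

[6] K. Slevin and T. Ohtsuki, New J. Phys. **16**, 015012 (2014); arXiv:1307.4483.

[7] K. Slevin and T. Ohtsuki, J. Phys. Soc. Jpn. **87**, 094703 (2018); arXiv:1805.11781.

[8] E. Tarquini, G. Biroli and M. Tarzia, Phys. Rev. B **95**, 094204 (2017); arXiv:1612.04753.

[9] B. L. Altshuler, V. E. Kravtsov, A. Scardicchio, P. Sierant and C. Vanoni, arXiv:2403.01974.

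[10] E. Brézin, J. Phys. (Paris) **43**, 15 (1982).

[11] H. H. Roomany and H. W. Wyld, Phys. Rev. D **21**, 3341 (1980).

[12] X. S. Chen and V. Dohm, arXiv:cond-mat/9903102.

[13] A. Kawabata, arXiv:cond-mat/0104289; A. M. García-García, Phys. Rev. Lett. **100**, 076404 (2008).
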